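# A short proof of the Jacobi identity for intertwining operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Huang's generalized rationality and Jacobi identity for intertwining operator algebras directly from the axioms. The four-point functions are continued over two half-planes. Cramer's rule then shows that they span a free module of finite rank, so finitely many basis functions always suffice. The earlier proof relies on the freeness of a much larger module, which we show separately is not free in general.

## 1. Introduction

Intertwining operator algebras were introduced by Huang [H1]. He proved generalized rationality and the Jacobi identity for them in [H2, Theorems 3.2, 4.2, 4.3]; our numbering follows the arXiv version. Chen [C1, C2] refined the formulation and supplied detailed proofs of the duality properties. Chen includes analytic extension among the axioms and takes the freeness lemma [H2, Lemma 3.1] from Huang. I know of no other proof.

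Finite generation of the module of four-point functions was known for vertex operator algebras generated in weight one [H2, Proposition 4.7], and under $C_1$-cofiniteness [H4].

**What is new.** The proof below uses no result of these papers. It replaces their main steps as follows.

| Step | Previously | Here |
|---|---|---|
| Invertibility of fusing | Repeated analytic changes of channel [H3, C1] | A dimension count |
| Analytic continuation | Seven subsets of $\mathbb C^2$ [H2, Lemma 4.1] | Two half-planes in $\mathbb C$ |
| Existence of a basis | Zorn's lemma, applied to all admissible multivalued functions [H2, Lemma 3.1] | Cramer's rule |

The conclusion is also stronger. The four-point functions always span a free module of finite rank, with no cofiniteness hypothesis.

The Jacobi identity is proved for every independent family whose span contains these functions. This includes any basis of Huang's module $\mathbb G$, which is the case stated in [H2]. Section 4, which the proof does not use, compares the statements and shows that $\mathbb G$ need not have a basis.

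**Borrowed ideas.** Huang moves the origin to treat the last of his seven subsets, and this device is standard in physics [PRER]. Taking determinants of functions with equal monodromy goes back to Riemann; in conformal field theory it is the Wronskian method of [MMS]. The final delta-function step is the usual one [FHL, Proposition 3.1.1].

## 2. Setting and statement

### The axioms

An intertwining operator algebra has a finite set of colours $\mathcal A\ni e$, a vertex operator algebra $W^e$, and $W^e$-modules $W^a$ for $a\in\mathcal A$. The weight spaces of $W^a$ are finite-dimensional. Its weights are bounded below and lie in $\rho_a+\mathbb Z$, with $\rho_a$ real.

The algebra also has spaces $\mathcal V_{ab}^c$ of intertwining operators, and $\mathcal V_{ea}^a$ is spanned by the vertex operator $Y$ of $W^a$. These spaces are finite-dimensional ([H1, Definition 3.1]; [H2, §§3–5]).

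For $\mathcal Y\in\mathcal V_{ab}^c$ and homogeneous $u,v$, the series $\mathcal Y(u,x)v$ lies in $x^{\rho_c-\rho_a-\rho_b}W^c((x))$. Its coefficient of $x^r$ has weight $\operatorname{wt}u+\operatorname{wt}v+r$, and

$$\frac{d}{dx}\mathcal Y(u,x)=\mathcal Y(L(-1)u,x)=[L(-1),\mathcal Y(u,x)].\tag{1}$$

Fix colours $a_1,\dots,a_4$ and write $\rho_i=\rho_{a_i}$. Let $\mathcal P=\mathcal P_{123}$ and $\mathcal I=\mathcal I_{123}$ be the spans of the products and the iterates

$$\mathcal Y_1(w_1,x_1)\mathcal Y_2(w_2,x_2)w_3,\qquad \mathcal Y_2(\mathcal Y_1(w_1,x_0)w_2,x_2)w_3,$$

respectively. We regard these as trilinear maps from vectors $w_i\in W^{a_i}$ to series with coefficients in $W^{a_4}$. The operators $\mathcal Y_1,\mathcal Y_2$ range over the spaces $\mathcal V$, with any intermediate colour. Subscripts on $\mathcal P$ and $\mathcal I$ record the order of the three inputs.

Write $w=(w',w_1,w_2,w_3)$ and $\bar w=(w',w_2,w_1,w_3)$, where $w'$ is in the graded dual of $W^{a_4}$. For $Z\in\mathcal P$ put

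$$Z_w(x_1,x_2)=\langle w',Z(w_1,w_2,w_3;x_1,x_2)\rangle .$$

Define $U_w(x_0,x_2)$ similarly for $U\in\mathcal I$. The $x_i$ are formal variables, the $z_i$ are complex, and $z_0=z_1-z_2$. Powers of positive numbers use the real logarithm.

We use three axioms from [H2, Definition 2.1].

**(S) Skew-symmetry.** The formula $(\Omega\mathcal Y)(v,x)u=e^{xL(-1)}\mathcal Y(u,e^{-\pi i}x)v$ defines bijections $\Omega:\mathcal V_{ab}^c\to\mathcal V_{ba}^c$.

**(C) Convergence.** The series $U_w(z_0,z_2)$ converges absolutely for $|z_2|>|z_0|>0$. The series

$$\langle w',\mathcal Y_1(w_1,z_1)\mathcal Y_2(w_2,z_2)e^{z_3L(-1)}w_3\rangle$$

converges absolutely for $|z_1|>|z_2|>|z_3|$. The latter is an instance of the convergence of triple products, because $e^{xL(-1)}w_3=(\Omega Y)(w_3,x)\mathbf 1$.

**(A) Associativity.** For each $Z\in\mathcal P$ there is $\mathcal FZ\in\mathcal I$ such that, for all $w$,

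$$Z_w(z_1,z_2)=(\mathcal FZ)_w(z_0,z_2)\qquad (z_1>z_2>z_0>0).$$

This is the normalization of branches that defines $\mathcal F$ in [H2, §3].

### Fusing and braiding

For homogeneous $w$, put $\Delta=\operatorname{wt}w'-\sum_i\operatorname{wt}w_i$. Then $\Delta\in\Delta_0+\mathbb Z$, where $\Delta_0=\rho_4-\rho_1-\rho_2-\rho_3$, and

$$Z_w(x_1,x_2)=x_1^\Delta Z_w(1,x_2/x_1),\qquad U_w(x_0,x_2)=x_2^\Delta U_w(x_0/x_2,1).\tag{2}$$

Each one-variable series in (2) is a finite sum $\sum_\mu\tau^\mu c_\mu(\tau)$, with $\mu$ real and $c_\mu\in\mathbb C((\tau))$ convergent for $0<|\tau|<1$. If such a sum vanishes on a subinterval of $(0,1)$, it vanishes on all of $(0,1)$. It then has no leading term, so it is the zero series. Hence $\mathcal F$ is well defined, linear and injective.

**Lemma 1.** *The map $\mathcal F:\mathcal P\to\mathcal I$ is bijective.*

*Proof.* The operation $U\mapsto e^{x_1L(-1)}U(w_1,w_2,w_3;x_2,e^{-\pi i}x_1)$ is injective. It turns the iterate displayed above into $(\Omega\mathcal Y_2)(w_3,x_1)\mathcal Y_1(w_1,x_2)w_2$. Thus

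$$\dim\mathcal P_{123}\le\dim\mathcal I_{123}\le\dim\mathcal P_{312}.$$

Three cyclic permutations return us to $\mathcal P_{123}$, so equality holds. ∎

Applying $\Omega$ to the inner operator gives a bijection $\Omega:\mathcal I_{123}\to\mathcal I_{213}$. Indeed, by (1) this is the invertible substitution

$$(\Omega U)_{\bar w}(y,x)=U_w(e^{-\pi i}y,\,x+y),\tag{3}$$

with powers of $x+y$ expanded in $y/x$, and it is onto by (S). As in [H2], the *braiding isomorphism* is

$$\mathcal B=\mathcal F^{-1}\Omega\mathcal F:\mathcal P_{123}\to\mathcal P_{213}.$$

### Huang's module

Let $R=\mathbb C[z_1^{\pm1},z_2^{\pm1},z_0^{-1}]$. The $R$-module $\mathbb G$ consists of the holomorphic germs at $(z_1,z_2)=(1,\frac34)$ with two properties. They continue along every path in $\{z_0z_1z_2\ne0\}$, and every branch has a convergent expansion in

$$\begin{aligned}
&\textstyle\sum_a z_1^{\rho_4-\rho_1-\rho_a}z_2^{\rho_a-\rho_2-\rho_3}\,\mathbb C((z_2/z_1))[z_1^{\pm1}] &&\text{on } |z_1|>|z_2|>0,\\
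&\textstyle\sum_a z_2^{\rho_4-\rho_2-\rho_a}z_1^{\rho_a-\rho_1-\rho_3}\,\mathbb C((z_1/z_2))[z_2^{\pm1}] &&\text{on } |z_2|>|z_1|>0,\\
&\textstyle\sum_a z_2^{\rho_4-\rho_a-\rho_3}z_0^{\rho_a-\rho_1-\rho_2}\,\mathbb C((z_0/z_2))[z_2^{\pm1}] &&\text{on } |z_2|>|z_0|>0.
\end{aligned}$$

For $f\in\mathbb G$, let $\iota_{12}f$ and $\iota_{20}f$ be the first and third expansions of the germ itself, written in the variables $x_i$. Let $\iota_{21}f$ be the second expansion of the germ at $(1,\frac54)$ obtained by moving $z_2$ through the upper half-plane. These are the preferred branches of [H2, C2]. Each map satisfies $\iota(rf)=\iota(r)\iota(f)$ for $r\in R$, where $\iota(r)$ is the usual binomial expansion.

Finally, let $\mathcal W_{12}$ be the space of formal series in $x_1^{\pm1},x_2^{\pm1}$ whose part of each total degree $d$ lies in $x_1^dW^{a_4}((x_2/x_1))$. Define $\mathcal W_{21}$ and $\mathcal W_{20}$ in the same way, replacing the pair $(x_1,x_2)$ by $(x_2,x_1)$ and $(x_2,x_0)$. All the products of series below then have finite sums as coefficients.

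### The theorem

**Theorem.**

**(a)** *Each series $Z_w$ sums to an element $\Phi_{Z,w}\in\mathbb G$, and*

$$\iota_{12}\Phi_{Z,w}=Z_w(x_1,x_2),\quad \iota_{21}\Phi_{Z,w}=(\mathcal BZ)_{\bar w}(x_2,x_1),\quad \iota_{20}\Phi_{Z,w}=(\mathcal FZ)_w(x_0,x_2).\tag{4}$$

**(b)** *The $R$-span $M$ of all the $\Phi_{Z,w}$ is free, of rank at most $(\dim\mathcal P)^2$.*

**(c)** *Let $\{f_\alpha\}$ be any $R$-linearly independent family in $\mathbb G$ whose span contains $M$, for example a basis of $M$ or of $\mathbb G$. There are multilinear maps*

$$\begin{aligned}
g_\alpha&=g_\alpha(w_1,w_2,w_3,Z;x_1,x_2)\in\mathcal W_{12},\\
\tilde g_\alpha&=\tilde g_\alpha(w_2,w_1,w_3,\mathcal BZ;x_2,x_1)\in\mathcal W_{21},\\
h_\alpha&=h_\alpha(w_1,w_2,w_3,\mathcal FZ;x_0,x_2)\in\mathcal W_{20},
\end{aligned}$$

*identically zero for all but finitely many $\alpha$, such that*

$$\begin{aligned}
Z(w_1,w_2,w_3;x_1,x_2)&=\textstyle\sum_\alpha g_\alpha\,\iota_{12}f_\alpha,\\
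(\mathcal BZ)(w_2,w_1,w_3;x_2,x_1)&=\textstyle\sum_\alpha \tilde g_\alpha\,\iota_{21}f_\alpha,\\
(\mathcal FZ)(w_1,w_2,w_3;x_0,x_2)&=\textstyle\sum_\alpha h_\alpha\,\iota_{20}f_\alpha.
\end{aligned}\tag{5}$$

*For each $w'$, the series $\langle w',g_\alpha\rangle$, $\langle w',\tilde g_\alpha\rangle$ and $\langle w',h_\alpha\rangle$ are the three expansions of one element of $R$ (generalized rationality, commutativity and associativity). For each $\alpha$ the Jacobi identity holds:*

$$x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)g_\alpha-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)\tilde g_\alpha=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)h_\alpha.\tag{6}$$

## 3. Proof

By linearity we may take $w$ homogeneous. Put $t=z_2/z_1$ and $X=\mathbb C\setminus\{0,1\}$. Consider the germ

$$\varphi_{Z,w}(t)=Z_w(1,t)\qquad\text{at } t_0=\tfrac34 .$$

For $j=0,1$, let $\gamma_j$ be the counterclockwise circle with centre $j$ through $t_0$.

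The substitution $x_2\mapsto e^{2\pi i}x_2$ multiplies each product by a nonzero scalar, so it is an automorphism $T_0$ of $\mathcal P$. Likewise $x_0\mapsto e^{2\pi i}x_0$ is an automorphism of $\mathcal I$. Transporting it by $\mathcal F$ gives an automorphism $T_1$ of $\mathcal P$. The key point is that $T_0$ and $T_1$ do not depend on $w$.

### Two half-planes

**Lemma 2.** *The germ $\varphi_{Z,w}$ continues along every path in $X$, and $\gamma_j$ carries it to $\varphi_{T_jZ,w}$.*

*Proof.* Cover $X$ by

$$X_0=\{\operatorname{Re}t<1\}\setminus\{0\},\qquad X_1=\{\operatorname{Re}t>\tfrac12\}\setminus\{1\}.$$

On $X_1$ we have $|t|>|1-t|>0$. By (A) and (C), the formula

$$\varphi_{Z,w}(t)=(\mathcal FZ)_w(1-t,t)\tag{7}$$

continues the germ along all paths in $X_1$. It also shows that $\gamma_1$ acts by $T_1$. The defining series shows that $\gamma_0$ acts by $T_0$.

To continue over $X_0$, we may assume that $Z$ is a single product. Put

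$$S(z_1,z_2,z_3)=\langle w',e^{-z_3L(-1)}\mathcal Y_1(w_1,z_1)\mathcal Y_2(w_2,z_2)e^{z_3L(-1)}w_3\rangle .$$

The functional $w'\circ e^{-z_3L(-1)}$ is polynomial in $z_3$. So by (C), $S$ is holomorphic in $(\log z_1,\log z_2,z_3)$ for $|z_1|>|z_2|>|z_3|$. By (1), $(\partial_1+\partial_2+\partial_3)S=0$.

For $t\in X_0$ let

$$J_t=\{s\ge0:\ s<|t+s|<s+1\}.$$

After squaring, both inequalities are linear in $s$, so $J_t$ is an interval. It is nonempty, because $|t+s|-s$ starts at $|t|>0$ and tends to $\operatorname{Re}t<1$ as $s\to\infty$.

Given a value of $\log t$ and $s\in J_t$, set

$$\log(t+s)=\log t-\operatorname{Log}\Big(1-\frac{s}{t+s}\Big),$$

where $\operatorname{Log}$ is the principal logarithm. Then $S(1+s,t+s,s)$ has zero derivative in $s$, so it is independent of $s\in J_t$. It is holomorphic in $\log t$, since one $s$ serves for all nearby $t$. For $|t|<1$ we may take $s=0$, which gives $\varphi_{Z,w}$. This continues the germ along all paths in $X_0$.

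Now cut an arbitrary path from $t_0$ into finitely many pieces lying alternately in $X_0$ and $X_1$. At each junction insert a detour to $t_0$ and back inside the strip $X_0\cap X_1$. Since $\gamma_j$ generates $\pi_1(X_j,t_0)$, the germ at each return to $t_0$ is $\varphi_{Z',w}$ for some $Z'\in\mathcal P$. It can therefore be continued along the next piece. ∎

### Proof of (a)

Continue (7) along the upper half of the circle $\gamma_1$, and then along the real axis. For real $t$ slightly larger than $1$ we obtain

$$(\mathcal FZ)_w\big(e^{-\pi i}(t-1),\,t\big)=(\Omega\mathcal FZ)_{\bar w}(t-1,1)=(\mathcal BZ)_{\bar w}(t,1).\tag{8}$$

The first equality is (3), which by (2) is a substitution of convergent series when $t-1$ is small. The second is (A) applied to $\mathcal BZ$.

By (2), $\Phi_{Z,w}=z_1^\Delta\varphi_{Z,w}(t)$. The coordinates $(z_1,t)$ identify $\{z_0z_1z_2\neq0\}$ with $\mathbb C^\times\times X$. By Lemma 2, $\Phi_{Z,w}$ continues along all paths there, and each of its germs at the base point is some $\Phi_{Z',w}$.

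By (7) and (8), every branch on each of the three regions is therefore given by the series of $Z'$, $\mathcal BZ'$ or $\mathcal FZ'$, respectively, for some $Z'\in\mathcal P$. These series have the forms required in $\mathbb G$. For the preferred branches $Z'=Z$, which is (4). ∎

### Proof of (b)

Let $R_0=\mathbb C[t^{\pm1},(1-t)^{-1}]$. As a localization of $\mathbb C[t]$, it is a principal ideal domain. Let $M_0$ be the $R_0$-span of all the $\varphi_{Z,w}$.

We may assume $\mathcal P\ne0$. Choose a basis $Z_1,\dots,Z_n$ of $\mathcal P$ and form the row vectors

$$\varphi_w=(\varphi_{Z_1,w},\dots,\varphi_{Z_n,w}).$$

Choose $p,q$ with $e^{2\pi ip}=\det T_0$ and $e^{2\pi iq}=\det T_1$. For homogeneous quadruples $w^1,\dots,w^n$ put

$$D(w^1,\dots,w^n)=t^{-p}(1-t)^{-q}\det(\varphi_{w^1},\dots,\varphi_{w^n}).$$

By Lemma 2 this function is single-valued and holomorphic on $X$. The defining series, (7) and (8) show that it has at most polynomial growth at $0$, $1$ and $\infty$, respectively. Hence it belongs to $R_0$.

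Some such determinant is nonzero. Indeed, by (1), differentiating $\varphi_{Z,w}$ replaces $w_2$ by $L(-1)w_2$. So if $\varphi_{Z,w}(t_0)=0$ for all $w$, then all derivatives vanish at $t_0$ as well, and $Z=0$. The vectors $\varphi_w(t_0)$ therefore span $\mathbb C^n$.

Fix $w^1,\dots,w^n$ with $D=D(w^1,\dots,w^n)\ne0$. For every $w$, Cramer's rule gives

$$D\,\varphi_w=\sum_{i=1}^n D(w^1,\dots,w^{i-1},w,w^{i+1},\dots,w^n)\,\varphi_{w^i}.$$

Thus multiplication by $D$ embeds $M_0$ in the torsion-free $R_0$-module generated by the $n^2$ functions $\varphi_{Z_j,w^i}$. It follows that $M_0$ has a basis $e_1,\dots,e_m$ with $m\le n^2$.

Since $R=R_0[z_1^{\pm1}]$, the functions $z_1^{\Delta_0}e_k(t)$ generate $M$. Comparing powers of $z_1$ shows that they are independent over $R$. ∎

### Proof of (c)

Write

$$\Phi_{Z,w}=\sum_\alpha r_\alpha(Z,w)f_\alpha,\qquad r_\alpha(Z,w)\in R.\tag{9}$$

The coefficients are unique, hence multilinear.

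We have $\Phi_{Z,w}\in z_1^{\Delta-\Delta_0}\sum_kR_0\,z_1^{\Delta_0}e_k$, and each $z_1^{\Delta_0}e_k$ is a fixed finite combination of the $f_\alpha$. Hence only finitely many $\alpha$ ever occur in (9). Moreover, the total degrees occurring in $r_\alpha(Z,w)$ lie within a fixed distance of $\Delta$.

Fix $Z$ and homogeneous $w_1,w_2,w_3$. The degree-$d$ part of $r_\alpha(Z,w)$ then vanishes unless $\operatorname{wt}w'$ lies in a finite set. Since weight spaces are finite-dimensional, this part equals $\langle w',v_{\alpha,d}\rangle$ for a unique $v_{\alpha,d}\in W^{a_4}\otimes z_1^dR_0$. Define

$$g_\alpha=\sum_d\iota_{12}v_{\alpha,d},\qquad \tilde g_\alpha=\sum_d\iota_{21}v_{\alpha,d},\qquad h_\alpha=\sum_d\iota_{20}v_{\alpha,d}.$$

As $\mathcal B$ and $\mathcal F$ are bijective, we may regard the last two as functions of $\mathcal BZ$ and $\mathcal FZ$. The matrix coefficients of these series are the three expansions of $r_\alpha(Z,w)$. Expanding (9) and using (4) gives (5).

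It remains to check (6) for the three expansions of an element of $R$, which we may take to be a monomial $z_0^iz_1^jz_2^k$. Multiply the elementary identities

$$x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)=x_2^{-1}\delta\Big(\frac{x_1-x_0}{x_2}\Big)=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)$$

by $x_0^ix_1^jx_2^k$. On the left, the delta functions allow us to replace $x_0^i$ by $\iota_{12}z_0^i$ and $\iota_{21}z_0^i$, respectively. On the right, we may replace $x_1^j$ by $\iota_{20}z_1^j$. This proves (6), and the theorem. ∎

## 4. Comparison with the original statement

Nothing in this section is used in the proof above.

**Tensors.** In [H2] the argument $\mathcal Z$ lies in $\bigoplus_a\mathcal V_{a_1a}^{a_4}\otimes\mathcal V_{a_2a_3}^a$. To obtain that form, compose our maps with the multiplication and iteration maps onto $\mathcal P$ and $\mathcal I$. When these have kernels, fusing is canonically defined on the quotients, as in [C1]. Writing $\mathcal F$ and $\mathcal B$ as matrices gives Huang's explicit form of (6).

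**The middle term.** Huang writes $g_\alpha^{a_2,a_1,a_3,a_4}$ for our $\tilde g_\alpha$. By (5), it is the coefficient map for the interchanged colours, relative to the same functions $f_\alpha$ expanded by $\iota_{21}$. Following [C2], we give it its own name to record this choice of basis.

**The basis.** Part (c) applies to every basis of $\mathbb G$, so it contains [H2, Theorems 3.2, 4.2, 4.3]. However, the assertion that $\mathbb G$ always has a basis [H2, Lemma 3.1] is false. Its proof takes a minimal generating set, which Zorn's lemma does not provide. Part (b) supplies a replacement that always exists.

The following argument adapts the classical proof that the Baer–Specker group $\mathbb Z^{\mathbb N}$ is not free.

**Proposition.** *If $\mathbb G$ has infinite rank over $R$, then it is not free.*

*Proof.* Let $H$ be the $R_0$-module of holomorphic functions $\psi$ on the universal cover $\tilde X$ such that $z_1^{\Delta_0}\psi(t)\in\mathbb G$. An element of $\mathbb G$ has finitely many homogeneous components. They are obtained by applying polynomials in $z_1\partial_1+z_2\partial_2$, which preserves $\mathbb G$. Thus $\mathbb G=\bigoplus_{k\in\mathbb Z} z_1^{\Delta_0+k}H$, and $H$ has infinite rank.

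The three regions are given by $0<|\tau|<1$, for $\tau=t$, $1/t$ and $(1-t)/t$. Call the components of their preimages in $\tilde X$ *cusps*, and enumerate them.

Membership in $H$ means that $\psi=\sum_\mu\tau^\mu\psi_\mu(\tau)$ on each cusp. Here $\mu$ runs through at most $|\mathcal A|$ prescribed exponents, distinct modulo $\mathbb Z$. Each $\psi_\mu$ is holomorphic on the punctured disc and meromorphic at $0$.

By the Vandermonde determinant, each $\tau^\mu\psi_\mu$ is a fixed linear combination of local monodromy translates of $\psi$. This has two consequences.

1. If $\psi\in H$ vanishes at all points over $c\in X$, then $\psi/(t-c)\in H$.
2. A locally uniformly convergent series of elements of $H$ has its sum in $H$, provided that at each cusp all but finitely many terms have pole-free components $\psi_\mu$. This follows from the maximum principle.

We choose nonzero functions $\psi^{(k)}\in(t+1)\cdots(t+k)H$ inductively, for $k\geq1$. We require pole-free components at the first $k$ cusps, and strictly increasing orders of vanishing at the base point of $\tilde X$.

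To find $\psi^{(k)}$, take $r>k|\mathcal A|$ independent elements of $(t+1)\cdots(t+k)H$. Their combinations with polynomial coefficients of degree less than $d$ form a complex vector space of dimension $rd$. Our requirements impose at most $k|\mathcal A|d+O(1)$ linear conditions, so there is a nonzero solution for large $d$.

Rescale so that $\sum_k|\psi^{(k)}|$ converges locally uniformly. By item 2,

$$\varepsilon\mapsto\sigma_\varepsilon=z_1^{\Delta_0}\sum_k\varepsilon_k\psi^{(k)}$$

is a linear map $\ell^\infty\to\mathbb G$. It is injective, because the orders of vanishing increase.

Suppose $\mathbb G$ has a basis. Let $N$ be the $R$-span of the countably many basis elements occurring in the functions $z_1^{\Delta_0}\psi^{(k)}$. By item 1, the tail of $\sigma_\varepsilon$ starting at index $k$ is divisible by $t+k$ in $\mathbb G$. So each coordinate of $\sigma_\varepsilon$ outside $N$ is divisible in $R$ by every $t+k$, and is therefore zero.

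Thus $\ell^\infty$ embeds in $N$. This is impossible, since $N$ has countable dimension over $\mathbb C$ and $\ell^\infty$ does not. ∎

**Example.** Take the intertwining operator algebra formed by the irreducible modules of the lattice vertex operator algebra of $A_2\oplus A_2$ ([DL]; [H1, §3]). Its weights modulo $\mathbb Z$ are $0,\frac13,\frac23$. Let all four colours be $e$, with $\rho_e=0$.

Then $H$ is the ring of holomorphic functions on $\tilde X$ that are meromorphic in $\tau^{1/3}$ at every cusp. It contains

$$u(t)=\int_0^t s^{-2/3}(1-s)^{-2/3}\,ds,$$

because at every cusp $du$ is $\tau^{-2/3}d\tau$ times a holomorphic function of $\tau$.

The loops $\gamma_0$ and $\gamma_1$ act on $u$ as rotations through $2\pi/3$ about the distinct points $u(0)$ and $u(1)$. The group they generate contains a nonzero translation, so $u$ has infinitely many branches. Hence $u$ is transcendental over $\mathbb C(t)$, and its powers are independent over $R_0$. By the Proposition, $\mathbb G$ is not free.

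**Remark.** Definition 2.1 of [H2] does not repeat the finite-dimensionality of the spaces $\mathcal V_{ab}^c$, although the proofs there use it. Dropping it causes no loss if one grants what the statement of [H2, Theorem 3.2] presupposes, namely that $\mathcal F$ is invertible and that $\mathbb G$ has a basis. The proof of (a) is then unchanged. The basis is finite by the Proposition, so the proof of (c) applies with $e_1,\dots,e_m$ taken to be generators of $H$.
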